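\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Random walks in cones under optimal tail conditions]{Invariance principles for random walks in cones under optimal tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the tail conditions under which a random walk conditioned to stay in a cone converges to the Brownian meander. Let $p$ be the degree of the positive harmonic function of the cone. If $p<2$, attraction to the normal law is enough, and the cone need not be smooth, convex or starlike. If $p\ge2$, a finite variance is not enough. In Lipschitz cones the exact threshold is $\e[|X|^2;|X|>t]=o(1/\log t)$ for $p=2$ and $\pr(|X|>t)=O(t^{-p})$ for $p>2$. For walks whose large jumps can point into the cone we give a necessary and sufficient condition. We also treat $h$-transforms and bridges.
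\end{abstract}
\maketitle

\section{Introduction, main results and discussion}
Let $X,X(1),X(2),\ldots$ be independent identically distributed vectors in $\rd$, $d\ge2$, and put $S(n)=X(1)+\cdots+X(n)$. Fix a non-empty, open, connected, proper subset $\Sigma$ of $\mathbb S^{d-1}$ and let $K=\{t\sigma:t>0,\sigma\in\Sigma\}$. With $B$ a standard Brownian motion, set
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad \tau_x^{bm}=\inf\{t\ge0:x+B(t)\notin K\}.
$$

Building on \cite{DW15}, Duraj and Wachtel \cite{DuW} proved invariance principles for the walk conditioned on $\{\tau_x>n\}$, for its $h$-transform and for its bridges. On the half-line, convergence to the meander needs nothing beyond the central limit theorem, see Bolthausen \cite{Bol} and Doney \cite{Don}. We show that this remains true in cones of degree $p<2$, and we determine what has to be added in the other cones.

Our standing assumptions are the following.
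\begin{itemize}
\item[(G)] Brownian motion started at any point of $\partial K$ leaves $\overline K$ immediately, almost surely.
\item[(N)] For some $c_n>0$, the vectors $S(n)/c_n$ converge weakly to the standard normal law.
\end{itemize}
Some condition like (G) is unavoidable, since a walk with a density never leaves a slit plane. We call $K$ \emph{Lipschitz} if, near each boundary point other than $0$, it is the region above a Lipschitz graph in suitable coordinates. We call it \emph{starlike} if $x_0+K\subset K$ and ${\rm dist}(x_0+K,\partial K)>0$ for some $x_0\in\Sigma$. Convex cones are starlike, starlike cones are Lipschitz, and Lipschitz cones satisfy (G).

A walk is \emph{normalised} if $X$ has zero mean and identity covariance matrix; we then take $c_n=\sqrt n$. A walk with finite variance which satisfies (N) becomes normalised after multiplication by a constant.

Let $0<\lambda_1<\lambda_2\le\ldots$ be the Dirichlet eigenvalues of $\Sigma$, with orthonormal eigenfunctions $m_j$ and $m_1>0$. Put
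$$
p_j=\sqrt{\lambda_j+(d/2-1)^2}-(d/2-1),\qquad p=p_1,\qquad u(y)=|y|^pm_1(y/|y|),
$$
and $u=0$ outside $K$. Let $b_t(y,z)$ be the transition density of $B$ killed on leaving $K$, and let
$$
e_t(z)=Ht^{-p-d/2}u(z)e^{-|z|^2/2t},
$$
where $H$ is chosen so that $\int e_t=t^{-p/2}$. The \emph{Brownian meander} $M_K$ is the continuous process on $[0,1]$, started at $0$, whose values at times $0<t_1<\dots<t_k=1$ have the density
\begin{equation}\label{fdd}
e_{t_1}(z_1)\prod_{i=2}^kb_{t_i-t_{i-1}}(z_{i-1},z_i).
\end{equation}
For smooth convex cones it was constructed by Garbit \cite{Gar09}. Its existence under (G) follows from our proof.

Write $\rho(y)={\rm dist}(y,\partial K)$ and $D_{R,\gamma}=\{y\in K:|y|\ge R,\ \rho(y)\ge\gamma|y|\}$. As in \cite{DuW}, $K_+$ is the set of $x\in K$ for which there is $\gamma>0$ such that, for every $R$, one has $\pr(x+S(n)\in D_{R,\gamma},\tau_x>n)>0$ for some $n$. Let $X^{(n)}(t)=(x+S([nt]))/c_n$. We study the following property, which forces $x\in K_+$.
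\begin{itemize}
\item[(IP)] Conditioned on $\{\tau_x>n\}$, the process $X^{(n)}$ converges weakly to $M_K$ in $(D[0,1],\|\cdot\|_\infty)$.
\end{itemize}

\begin{theorem}\label{t.meander}
Assume {\rm(G)} and {\rm(N)}. Suppose that $p<2$, or that $\e|X|^\alpha<\infty$ for some $\alpha>p$. Then, for every $x\in K_+$, {\rm(IP)} holds and $\pr(\tau_x>n)$ is regularly varying with index $-p/2$.
\end{theorem}

For $p<2$, for instance in planar wedges wider than a right angle, even an infinite variance is allowed. The next theorem gives the exact tail condition for $p\ge2$.

\begin{theorem}\label{t.sharp}
Let $K$ be Lipschitz with $p\ge2$, and let $g$ be a positive non-increasing function. The following statements are equivalent.
\begin{itemize}
\item[(i)] {\rm(IP)} holds for every normalised walk with $\e[|X|^2;|X|>t]=O(g(t))$ and every $x\in K_+$.
\item[(ii)] As $t\to\infty$, $g(t)=o(1/\log t)$ if $p=2$, and $g(t)=O(t^{2-p})$ if $p>2$.
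\end{itemize}
If {\rm(ii)} fails, there is a spherically symmetric counterexample to {\rm(i)}.
\end{theorem}

For $p>2$ the threshold is thus $\pr(|X|>t)=O(t^{-p})$, which allows $\e|X|^p=\infty$. In a Lipschitz cone, (IP) holds for all normalised walks if and only if $p<2$. In particular, it can fail in the quadrant.

Planar walks with bounded increments were studied by Shimura \cite{Shi} and Garbit \cite{Gar11}. In \cite{DuW}, (IP) is proved when $\e|X|^p<\infty$ for $p>2$ and $\e|X|^{2+\delta}<\infty$ for $p\le2$, and when $m_1$ extends beyond $\Sigma$. Denisov and Wachtel \cite{DW19} removed the extension hypothesis for convex cones and for starlike $C^2$ cones. In \cite{DW24} they replaced the moment of order $2+\delta$ by $\e[|X|^2\log(1+|X|)]<\infty$. The limit theorem there concerns the endpoint of the walk, for $p\ge1$ and starlike cones with $u(y)\asymp|y|^{p-1}\rho(y)$; see Denisov and Zhang \cite{DZ} for Markov chains. Each of these sets of hypotheses is covered by Theorem~\ref{t.meander} or Theorem~\ref{t.sharp}. The papers \cite{DW15,DW19,DW24} also show that $n^{p/2}\pr(\tau_x>n)$ converges. This may fail under our assumptions, see the examples in \cite{DW24}.

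\vspace{6pt}
Next we give a criterion for an individual walk. Its necessity requires that large jumps can point into the cone, as they do for spherically symmetric walks:
\begin{itemize}
\item[(D)] For some $\gamma\in(0,1)$ and all large $t$, $\pr(X\in D_{t,\gamma})\ge\gamma\pr(|X|>t)$.
\end{itemize}

\begin{theorem}\label{t.crit}
Assume {\rm(G)} and {\rm(N)}, and let $x\in K_+$.
\begin{itemize}
\item[(a)] The condition
\begin{equation}\label{crit}
\e[\tau_x\wedge n]\,\pr(|X|>c_n)=o(\pr(\tau_x>n))
\end{equation}
is sufficient for {\rm(IP)}. Under {\rm(D)} it is also necessary.
\item[(b)] Let $K$ be Lipschitz, let $p>2$ and assume {\rm(D)}. Then {\rm(IP)} holds if and only if $\mu(t):=\e[|X|^p;|X|\le t]$ is slowly varying. In that case $\pr(\tau_x>n)\asymp\mu(\sqrt n)n^{-p/2}$.
\end{itemize}
\end{theorem}

We now condition the walk to stay in $K$ forever. Put $\varkappa=1/\int ue_1$. Let $\pr_0^{(u)}$ be the law of the continuous Markov process started at $0$, with entrance density $\varkappa ue_t$ and transition density $b_t(y,z)u(z)/u(y)$. On $[0,1]$ it is the law of $M_K$ weighted by $\varkappa u(M_K(1))$.

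\begin{theorem}\label{t.h}
Let $K$ be starlike and assume {\rm(N)}. If $p=2$, assume that $\e[|X|^2;|X|>t]=o(1/\log t)$. If $p>2$, assume that $\e|X|^p<\infty$. Fix $x_*\in K_+$. Then
$$
V(x)=\lim_{n\to\infty}\frac{\pr(\tau_x>n)}{\pr(\tau_{x_*}>n)}\in(0,\infty)
$$
exists for all $x\in K_+$. Extended by zero, $V$ is harmonic for the walk killed at $\tau_x$. Under the $h$-transform $\pr_x^{(V)}$, $x\in K_+$, the process $X^{(n)}$ converges weakly to $\pr_0^{(u)}$ on every bounded time interval.
\end{theorem}

For bridges we assume that $X$ takes values in $z_0+\Lambda$, where the group $\Lambda$ generated by the differences of points of the support is a lattice. Let $|\Lambda|$ be the volume of its cell. A tilde marks objects defined for the step $-X$. The \emph{excursion} $B_K^0$ is the continuous process from $0$ to $0$ whose density at times $0<t_1<\dots<t_k<1$ is proportional to the product of \eqref{fdd} and $e_{1-t_k}(z_k)$.

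\begin{theorem}\label{t.bridge}
Assume {\rm(G)} and {\rm(N)}. Suppose that {\rm(IP)} holds for $S$ started at $x$ and for $-S$ started at $y$. Then, as $n\to\infty$ with $y-x\in nz_0+\Lambda$,
$$
\pr(x+S(n)=y,\tau_x>n)\sim\frac{|\Lambda|\int e_{1/2}^2}{c_n^d}\,\pr(\tau_x>n)\pr(\tilde\tau_y>n),
$$
and $X^{(n)}$ conditioned on this event converges weakly to $B_K^0$.
\end{theorem}

By Theorems~\ref{t.meander} and~\ref{t.sharp}, this applies to all $x\in K_+$ and $y\in\tilde K_+$ under the tail conditions given there.

The proofs in \cite{DW15,DuW} first construct $V$ and then use a strong approximation. We need neither for (IP). We first prove convergence along the record times of $n^\beta\pr(\tau_x>n)$, where the tail of $\tau_x$ is automatically under control, and then show that every time is almost a record. Such times are a form of the P\'olya peaks of \cite[Section~2.5]{BGT}.

Several ingredients have predecessors. Garbit \cite{Gar11}, following \cite{Shi}, linked (IP) to dominated variation of the tail. Donsker's theorem replaces couplings in \cite{DSW,DZ}. Sub- and supermartingales built from $u$ are used in \cite{Var,DW24}. Shifts into the cone, and the bound for large jumps through $\e[\tau_x\wedge n]$, appear in \cite{DW19}. Our counterexample rests on one large jump, as do those of \cite{DW15,DW24}. Bridges were derived from meanders and local limit theorems in \cite{CC,DuW}.

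\begin{remark}
We have no exact criterion for an individual walk violating (D). For $p=2$, the criterion \eqref{crit} is not explicit in the law of $X$. We also do not claim that the assumptions of Theorem~\ref{t.h} are optimal.\hfill$\diamond$
\end{remark}

\section{Convergence towards the Brownian meander: proof of Theorem \ref{t.meander}}
We fix $x\in K_+$ and write $q_s(y)=\pr(\tau_y>s)$ and $q_s=q_s(x)$, so that $\e[\tau_x\wedge n]=\sum_{0\le k<n}q_k$. Positive constants $c,C$ may depend on $K$, $x$ and the law of $X$. We also fix
$$
p'=\min(p_2,p+2)>p,\qquad r=2p'+3,\qquad a=r+1,
$$
and put
$$
\psi_n=\e[\tau_x\wedge n]\,\e\big[1\wedge|X/c_n|^r\big].
$$

\subsection{Preliminary estimates}
We use the following standard consequences of (N), see \cite[Section~XVII.5]{Fel}. The mean of $X$ is zero. The sequence $c_n$ is regularly varying with index $1/2$ and may be taken increasing. For $\eps>0$ and $0\le\alpha<2$,
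\begin{equation}\label{doa}
n\e[|X|^\alpha;|X|>\eps c_n]=o(c_n^\alpha),\qquad n\e[|X|^2;|X|\le\eps c_n]\sim dc_n^2 .
\end{equation}
Moreover, $S([n\,\cdot])/c_n$ converges weakly to $B$. In particular, for each $\delta>0$ and large $n$,
\begin{equation}\label{deep}
q_n(y)\ge c(\delta)>0\quad\text{if }y\in K,\ \rho(y)\ge\delta c_n .
\end{equation}

\begin{lemma}\label{l.donsker}
Let $k_n/n\to t>0$, let $y_n\in K$ converge to $y\in\overline K$, and let $f$ be bounded and continuous on $D[0,t]$. Then
$$
\e[f(y_n+S([n\,\cdot])/c_n);\tau_{c_ny_n}>k_n]\to\e[f(y+B);\tau_y^{bm}>t].
$$
Hence the convergence is uniform on bounded subsets of $K$, and the limit is continuous on $\overline K$ and vanishes on $\partial K$.
\end{lemma}
\begin{proof}
The law of $\tau_y^{bm}$ has no atom at $t$. By (G) and the strong Markov property, almost surely $y+B$ either stays in $K$ on $[0,t]$ or leaves $\overline K$ before time $t$. Both alternatives are stable under small uniform perturbations of the path, so Skorokhod's representation gives the claim.
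\end{proof}

\begin{lemma}\label{l.kernel}
For all $y\in K$ and $t>0$,
$$
\int_K|b_t(y,z)-\varkappa u(y)e_t(z)|\,(1+|z|/\sqrt t)^{p'}dz\le C(|y|/\sqrt t)^{p'}.
$$
\end{lemma}
\begin{proof}
By scaling we may take $t=1$. The case $|y|\ge1$ is clear, so let $|y|\le1$. By (G) the set $\Sigma$ is regular, and \cite[Lemma~1]{BS} gives, with $a_j=p_j+d/2-1$,
$$
b_1(y,z)=\frac{e^{-(|y|^2+|z|^2)/2}}{(|y||z|)^{d/2-1}}\sum_{j\ge1}I_{a_j}(|y||z|)\,m_j(y/|y|)\,m_j(z/|z|).
$$
The power series of the Bessel function shows that
$$
1\le I_{a_j}(|y||z|)\,\frac{2^{a_j}\Gamma(a_j+1)}{(|y||z|)^{a_j}}\le e^{|y|^2|z|^2/4}\le1+|y|^2e^{|z|^2/4}.
$$
Since $\int u^2e^{-|z|^2/2}dz=2^{a_1}\Gamma(a_1+1)$, the first term of the series equals $\varkappa u(y)e_1(z)$ up to an error of weighted integral $O(|y|^{p+2})$. For $j\ge2$, the weighted integral of the modulus of the $j$th term is at most
$$
|y|^{p_2}\,\|m_j\|_\infty^2\,C^{p_j+1}\,\Gamma((p_j+d)/2)/\Gamma(p_j+d/2).
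$$
The Dirichlet heat kernel of $\Sigma$ is dominated by the heat kernel of the sphere. At time $1/\lambda_j$ this gives $\sum_{i\le j}m_i^2\le C\lambda_j^{(d-1)/2}$. Thus both $\|m_j\|_\infty^2$ and $j$ are $O(p_j^{d-1})$, and the above bounds are summable.
\end{proof}

Letting $y\to0$ along a ray in the Chapman--Kolmogorov equation, we obtain $\int e_s(y)b_t(y,z)dy=e_{s+t}(z)$. So, as observed in \cite{Gar11}, (IP) implies that $q_n$ is regularly varying with index $-p/2$. Indeed, by Lemma~\ref{l.donsker}, for $t>1$,
\begin{equation}\label{rv}
q_{tn}/q_n\to\int e_1(y)\pr(\tau_y^{bm}>t-1)dy=t^{-p/2}.
\end{equation}

\subsection{Convergence along a subsequence}
Let $\mathcal N$ be an infinite set of positive integers such that, for some $\beta\in(0,p'/2)$,
\begin{equation}\label{doubling}
q_m\le C(n/m)^\beta q_n,\qquad n\in\mathcal N,\ 1\le m\le n.
\end{equation}

\begin{lemma}\label{l.max}
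Assume \eqref{doubling}. Fix $\eps>0$ and $t\in(0,1]$, and put $\bar S(k)=\sum_{i\le k}X(i){\bf1}\{|X(i)|\le\eps c_n\}$. Then, for all large $n\in\mathcal N$,
$$
\e\Big[\max_{k\le tn}\Big|\frac{x+\bar S(k)}{c_n}\Big|^a;\tau_x>tn\Big]\le C\big(t^{a/2-\beta}q_n+(\eps+\eps^a)\psi_n\big),
$$
where $C$ does not depend on $\eps$ and $t$.
\end{lemma}
\begin{proof}
For a martingale $M$ started at $0$, with predictable quadratic variation $\langle M\rangle$, one has $\e\max_k|M_k|^a\le C\big(\e\langle M\rangle_\infty^{a/2}+\sum_k\e|M_k-M_{k-1}|^a\big)$, see \cite[Theorem~21.1]{Bur}. Apply this to the centred walk $\bar S$, stopped at $\sigma=\tau_x\wedge[tn]$. By \eqref{doa}, for large $n$ one step of $\bar S$ has mean of modulus at most $c_n/n$ and second moment at most $2dc_n^2/n$. Therefore
$$
\e\max_{k\le\sigma}|\bar S(k)/c_n|^a\le C\e(\sigma/n)^{a/2}+C\e\sigma\,\e[|X/c_n|^a;|X|\le\eps c_n].
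$$
The last term is at most $C(\eps+\eps^a)\psi_n$. By \eqref{doubling},
$$
\e(\sigma/n)^{a/2}\le Cn^{-a/2}\sum_{k<tn}(k+1)^{a/2-1}q_k\le Ct^{a/2-\beta}q_n .
$$
The starting point contributes $|x/c_n|^aq_{tn}=o(q_n)$.
\end{proof}

\begin{proposition}\label{p.main}
Assume \eqref{doubling}. Suppose that, along $\mathcal N$, $\psi_n=O(q_n)$ and
\begin{equation}\label{nojump}
\pr\Big(\max_{k\le tn}|X(k)|>\eps c_n,\tau_x>tn\Big)=o(q_n)\quad\text{for all }\eps,t\in(0,1].
\end{equation}
Then {\rm(IP)} holds along $\mathcal N$, and $q_{sn}/q_n\to s^{-p/2}$ along $\mathcal N$ for $s\in(0,1]$. Both suppositions hold if $\psi_n=o(q_n)$ along $\mathcal N$.
\end{proposition}
\begin{proof}
The probability in \eqref{nojump} is at most $\sum_{k=1}^nq_{k-1}\pr(|X|>\eps c_n)\le\eps^{-r}\psi_n$, which proves the last sentence.

All limits in $n$ are taken along $\mathcal N$. Write $Q_n=\pr/q_n$, also for the corresponding integrals. Combine \eqref{doubling}, \eqref{nojump} and Lemma~\ref{l.max}, and let $\eps\to0$. For $t\in(0,1]$ and $R>0$ we get
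\begin{equation}\label{tail}
\limsup_nQ_n\Big(\sup_{s\le t}|X^{(n)}(s)|>R,\tau_x>tn\Big)\le Ct^{-\beta}\min\big(1,(\sqrt t/R)^a\big).
\end{equation}
Since $a>p'$, integration in $R$ gives
\begin{equation}\label{small}
\limsup_nQ_n\big[1\wedge|X^{(n)}(\delta)|^{p'};\tau_x>\delta n\big]\le C\delta^{p'/2-\beta}.
\end{equation}

Fix $s\in(0,1]$, $\delta<s/2$ and a bounded continuous $f$ on $\rd$. Put
$$
A_{n,\delta}=\varkappa Q_n\big[u(X^{(n)}(\delta));|X^{(n)}(\delta)|\le1,\tau_x>\delta n\big].
$$
We apply the Markov property at time $[\delta n]$. By Lemmas~\ref{l.donsker} and~\ref{l.kernel}, the expectation of the remaining part, given $X^{(n)}(\delta)=y\in K$ with $|y|\le1$, is
$$
\varkappa u(y)\int fe_{s-\delta}+O(|y|^{p'})+o(1),
$$
uniformly in $y$. The masses $Q_n(\tau_x>\delta n)$ are bounded in $n$. Hence \eqref{small}, which also controls the event $|X^{(n)}(\delta)|>1$, yields
$$
\limsup_n\Big|Q_n[f(X^{(n)}(s));\tau_x>sn]-A_{n,\delta}\int fe_{s-\delta}\Big|\le C(s,f)\,\delta^{p'/2-\beta}.
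$$
The choice $s=1$, $f=1$ shows that $\lim_{\delta\to0}\limsup_n|A_{n,\delta}-1|=0$. Letting $\delta\to0$ for general $s$ and $f$, we conclude that
$$
Q_n[f(X^{(n)}(s));\tau_x>sn]\to\int fe_s .
$$
In particular, $q_{sn}/q_n\to s^{-p/2}$.

The Markov property at time $[sn]$ and Lemma~\ref{l.donsker} now show that the conditioned process converges on $[s,1]$ to a continuous process with the densities \eqref{fdd}. Finally, the right-hand side of \eqref{tail} tends to $0$ as $t\to0$, for every $R>0$. So the conditioned processes are tight on $[0,1]$, and every limit is continuous and starts at $0$.
\end{proof}

\subsection{From records to all times}
Call a positive increasing sequence $w$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item For some $\beta<p'/2$, $w(n)\le C(n/m)^\beta w(m)$ whenever $m\le n$.
\item For every compact $A\subset K$ there are $c>0$ and $m_0$ with
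\begin{equation}\label{adm}
q_n(y)\ge c\,w(m)/w(n),\qquad y\in c_mA,\ m_0\le m\le n.
\end{equation}
\end{itemize}
For every $\gamma$ there is a compact $A\subset K$ such that $\bigcup_{m\ge m_0}c_mA$ contains $D_{R,\gamma}$ for large $R$. As $x\in K_+$, \eqref{adm} therefore implies
\begin{equation}\label{lower}
q_n\ge c/w(n).
\end{equation}

\begin{lemma}\label{l.soft}
If $p/2<\beta<p'/2$, then $w(n)=n^\beta$ is admissible and $n^\beta q_n\to\infty$. Moreover, for compact $A\subset K$ one has $c_mA\subset K_+$ for all large $m$.
\end{lemma}
\begin{proof}
We may assume that the interior $A^\circ$ is not empty. By Lemma~\ref{l.kernel}, for large $T$ the integral of $b_{T-1}(y,\cdot)$ over $\sqrt TA^\circ$ is at least $cT^{-p/2}$, uniformly in $y\in A$. Fix an integer $T$ for which this exceeds $2T^{-\beta}$. By Lemma~\ref{l.donsker}, for $m\ge m_0$ and $y\in c_mA$,
$$
\pr\big(y+S((T-1)m)\in c_{Tm}A,\ \tau_y>(T-1)m\big)\ge T^{-\beta}.
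$$
By iteration, the walk survives $(T^j-1)m$ steps and ends in $c_{T^jm}A$ with probability at least $T^{-j\beta}$. This gives \eqref{adm} and $y\in K_+$. The divergence follows from \eqref{lower} with a smaller $\beta$.
\end{proof}

\begin{lemma}\label{l.record}
Let $w$ be admissible and let $w(n)q_n$ be unbounded. Suppose that $\psi_n=o(q_n)$ along every infinite set on which
\begin{equation}\label{record}
\max_{m\le n}w(m)q_m=O(w(n)q_n).
\end{equation}
Then \eqref{record} holds along all integers, and so does {\rm(IP)}.
\end{lemma}
\begin{proof}
Note that \eqref{record} implies \eqref{doubling}. The set $\mathcal R$ of those $m$ with $w(m)q_m=\max_{k\le m}w(k)q_k$ is infinite, and Proposition~\ref{p.main} applies to it. Thus, for a closed ball $A\subset K$ and all large $m\in\mathcal R$,
$$
\pr(x+S(m)\in c_mA,\tau_x>m)\ge cq_m .
$$
Given a large $n$, let $m$ be the largest element of $\mathcal R$ not exceeding $n$. By the Markov property and \eqref{adm},
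$$
w(n)q_n\ge cw(m)q_m=c\max_{k\le n}w(k)q_k .
$$
So \eqref{record} holds along all integers, and Proposition~\ref{p.main} applies again.
\end{proof}

If \eqref{doubling} holds with $\beta<1$, then $\e[\tau_x\wedge n]\le Cnq_n$ on $\mathcal N$. Also, $n\e[1\wedge|X/c_n|^r]\to0$ by \eqref{doa}. Therefore
\begin{equation}\label{auto}
\text{\eqref{doubling} with $\beta<1$ implies that $\psi_n=o(q_n)$ along $\mathcal N$.}
\end{equation}

The next lemma is close to a result of McConnell \cite{McC}. We include a proof which needs only (G).

\begin{lemma}\label{l.tau}
If $p\ge2$, then $\e[\tau_x\wedge n]=O(n^\kappa)$ for all $\kappa>0$. If $p>2$ and $\e|X|^\alpha<\infty$ for some $\alpha>2$, then $\e\tau_x<\infty$.
\end{lemma}
\begin{proof}
Suppose that $0<\beta<p/2$ and that $n^\beta q_n$ is unbounded. At its record times, \eqref{doubling} holds and $q_{n/2}/q_n\le2^\beta+o(1)$. By Proposition~\ref{p.main}, the relation $\psi_n=o(q_n)$ cannot hold along these times.

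In view of \eqref{auto}, this shows that $q_n=O(n^{-\beta})$ for every $\beta<1$, which is the first claim. For the second, assume $\alpha\le\min(p,3)$ and take $\beta\in(1,\alpha/2)$. Then $\psi_n=O(n^{\kappa-\alpha/2})=o(n^{-\beta})$ for small $\kappa$, whereas $q_n\ge cn^{-\beta}$ at record times. Hence $q_n=O(n^{-\beta})$.
\end{proof}

\subsection{Proof of Theorem \ref{t.meander}}
If $p<2$, take $w(n)=n^\beta$ with $p/2<\beta<\min(1,p'/2)$. Then (IP) follows from Lemmas~\ref{l.soft} and~\ref{l.record} and from \eqref{auto}.

If $p\ge2$, we may assume that $\alpha<p'$, and we take $p/2<\beta<\alpha/2$. By Lemmas~\ref{l.tau} and~\ref{l.soft}, $\psi_n=O(n^{\kappa-\alpha/2})=o(q_n)$ for small $\kappa$. So Lemma~\ref{l.record} applies again. Regular variation follows from \eqref{rv}.\qed

\section{Optimal tail conditions: proofs of Theorems \ref{t.sharp} and \ref{t.crit}}
\subsection{Two bounds in Lipschitz cones}
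In this subsection $K$ is Lipschitz, $p\ge2$ and the walk is normalised. There is $\nu\ge2$ such that, for $y\in K$,
\begin{equation}\label{u}
c\Big(\frac{\rho(y)}{|y|}\Big)^{\nu}\le\frac{u(y)}{|y|^p}\le C\Big(\frac{\rho(y)}{|y|}\Big)^{1/\nu},\qquad|\nabla u(y)|\ge c\frac{u(y)}{\rho(y)} .
\end{equation}
The first two bounds are the usual consequences of Harnack chains and of the exterior cone condition.

For the third we use the following result of Caffarelli \cite[Lemmas~4 and~5]{Caf}, see also \cite[Chapter~11]{CS}. Let a positive harmonic function be defined above a Lipschitz graph near a boundary point, and let it vanish continuously on the graph. Then, in a smaller neighbourhood, its vertical derivative is comparable to its value divided by the distance to the graph. This gives the third bound near $\partial\Sigma$. On the rest of $\Sigma$ it follows from $y\cdot\nabla u=pu$, and homogeneity extends it to $K$.

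By Harnack's inequality and interior estimates, $u(z)\asymp u(y)$ and $|\nabla^ku(z)|\le Cu(y)\rho(y)^{-k}$ for $|z-y|\le\rho(y)/2$ and $k\le3$.

Put
$$
\eta(t)=\e[|X|^2(1\wedge|X|/t)]=\frac1t\int_0^t\e[|X|^2;|X|>s]ds .
$$
If $|\nabla^kf|\le M\ell^{-k}$ for $0\le k\le3$ in the ball $|z-y|\le\ell$, then Taylor's formula gives
\begin{equation}\label{taylor}
\big|\e[f(y+X);|X|\le\ell]-f(y)-\tfrac12\Delta f(y)\big|\le CM\ell^{-2}\eta(\ell).
\end{equation}

\begin{lemma}\label{l.lower}
If $p=2$ and $\e[|X|^2;|X|>t]=o(1/\log t)$, then $w(n)=n\log^{1/4}(n+1)$ is admissible. If $p>2$ and $\e|X|^{2+\kappa}<\infty$ for some $\kappa\in(0,1]$, then $w(n)=n^{p/2}$ is admissible.
\end{lemma}
\begin{proof}
Let $\theta=1/(4\nu)$ and $0<p\eps<\min(2\theta/\nu,\kappa/2)$; the number $\eps$ is used only for $p>2$. Put $F=0$ on $[0,1]$, and for $s\ge1$ let
$$
F(s)=s\log^{1/4}s\quad(p=2),\qquad F(s)=s-s^{1-\eps}\quad(p>2).
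$$
Set $\omega(t)=1/\log t$ in the first case and $\omega(t)=t^{-p\eps}$ in the second. In both cases, for every $c>0$,
\begin{equation}\label{omega}
t^{-2\theta/\nu}+\eta(c\sqrt t)=o(\omega(t)).
\end{equation}
For a large constant $L$ and $n\ge L^3$, define on $K$
$$
v(y)=F(u(y))-|y|^{p-\theta}-L,\qquad\chi(y)=(1+|y|^2/n)^{-p},\qquad W=\chi\max(v,0),
$$
and put $W=0$ outside $K$. We claim that
\begin{equation}\label{sub}
\e W(y+X)\ge(1-C/n)W(y),\qquad y\in K .
\end{equation}

It suffices to consider $y$ with $v(y)>0$. Then $u(y)$ and $|y|$ are as large as we wish, by the choice of $L$. Abbreviate $F=F(u(y))$ and $\rho=\rho(y)$. The constants below do not depend on $L$ and $n$.

From $|y|^{p-\theta}<F\le Cu(y)|y|^\theta$ and \eqref{u} we get $\rho\ge c|y|^{1/2}$. Next take the geometric mean, with weights $2/\nu$ and $1-2/\nu$, of the bounds $F\ge c(\rho/|y|)^\nu|y|^p$ and $F\ge|y|^{p-\theta}$. This gives
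\begin{equation}\label{interp}
|y|^{p-\theta-2}\le C|y|^{-2\theta/\nu}F\rho^{-2}.
\end{equation}

Since $u$ is harmonic and $u^2F''(u)\ge c\,\omega(|y|)F$, \eqref{u} yields
$$
\Delta v\ge c\,\omega(|y|)F\rho^{-2}-C|y|^{p-\theta-2}.
$$
Furthermore, $\nabla\chi=-2p\chi y/(n+|y|^2)$, $|\Delta\chi|\le C\chi/(n+|y|^2)$ and $y\cdot\nabla v\le puF'(u)\le CF$. Hence
$$
2\nabla\chi\cdot\nabla v+v\Delta\chi\ge-C\chi\,\frac{v+|y|^{p-\theta}+L}{n+|y|^2}\ge-\frac{CW}{n}-C\chi|y|^{p-\theta-2}.
$$
Here we used $L/(n+|y|^2)\le|y|^{p-\theta-2}$, which is checked separately for $|y|\ge L$ and for $1\le|y|\le L$.

The function $\chi v$ satisfies the hypothesis of \eqref{taylor} with $\ell=\rho/2$ and $M=C\chi(y)F$. As $W\ge0$, and $W\ge\chi v$ in $K$, we obtain from \eqref{interp} that
$$
\e W(y+X)-W(y)\ge-\frac{CW(y)}n+\frac{\chi F}{\rho^2}\Big(c\,\omega(|y|)-C|y|^{-2\theta/\nu}-C\eta(c|y|^{1/2})\Big).
$$
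By \eqref{omega}, the bracket is positive when $L$ is large. This proves \eqref{sub}.

Iterating \eqref{sub}, we find that $cW(y)\le q_n(y)\sup W$ for large $n$. Now $\sup W\le CF(n^{p/2})$, while $W(y)\ge cF(m^{p/2})$ for $y\in\sqrt mA$ and $m_0\le m\le n$. Since $F(n^{p/2})\asymp w(n)$, \eqref{adm} follows.
\end{proof}

\begin{lemma}\label{l.upper}
Assume {\rm(IP)} and $\e|X|^{2+\kappa}<\infty$ for some $\kappa\in(0,1]$. Then
$$
n^{p/2}q_n\le C\e[\tau_x\wedge n]\,(1+\mu(\sqrt n)).
$$
If $X$ is bounded, then $n^{p/2}q_n\le C$.
\end{lemma}
\begin{proof}
There is a smooth vector field $\xi$ on $\rd\setminus\{0\}$, homogeneous of degree $0$, such that
$$
y+t\xi(y)\in K,\quad\rho(y+t\xi(y))\ge ct\qquad\text{for }y\in K,\ 0<t\le c|y|.
$$
To see this, note that on $\Sigma$ the vertical vector of a Lipschitz chart has this property locally, and the zero vector has it away from $\partial\Sigma$. Combine finitely many of these vectors by a partition of unity. The property persists, because the corresponding displacements can be made one after another, with the one of largest weight last.

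Choose $\theta,\eps>0$ with $(\nu+1)\theta<\kappa(1-\theta)$ and $p\eps<\theta$. Put
$$
\phi(y)=y+|y|^{1-\theta}\xi(y),\qquad h=u\circ\phi,\qquad U=h+h^{1-\eps},
$$
with $\phi(0)=0$. Then $0\le U(y)\le C(1+|y|^p)$ on $\rd$.

Let $y\in K$ be large and put $\ell=\rho(\phi(y))/4$, so that $c|y|^{1-\theta}\le\ell\le|y|/2$. The Jacobian matrix of $\phi$ is $I+O(|y|^{-\theta})$, and $\nabla^k\phi=O(|y|^{1-\theta-k})$ for $k=2,3$. By the chain rule and \eqref{u}, at the point $y$,
$$
h\ge c|y|^{p-\nu\theta},\qquad|\nabla h|\ge ch/\ell,\qquad|\Delta h|\le C|y|^{-\theta}h\ell^{-2},
$$
and \eqref{taylor} applies to $U$ with $M=Ch(y)$. Also $\eta(\ell)\le C\ell^{-\kappa}$, and the jumps with $\ell<|X|\le|y|$ contribute at most $C|y|^p\ell^{-2-\kappa}$. Consequently,
$$
\e[U(y+X);|X|\le|y|]-U(y)\le\frac h{\ell^2}\Big(C|y|^{-\theta}-c|y|^{-p\eps}+C|y|^{\nu\theta-\kappa(1-\theta)}\Big).
$$
This is negative for $|y|\ge R$, say. Thus, for all $y\in K$ and $t>0$,
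$$
\e[U(y+X);|X|\le t]\le U(y)+C{\bf1}\{|y|<R\}+C\e[|X|^p;|y|<|X|\le t].
$$

Take $t=\sqrt n$ and iterate:
$$
\e\Big[U(x+S(n));\max_{k\le n}|X(k)|\le\sqrt n,\tau_x>n\Big]\le C\e[\tau_x\wedge n](1+\mu(\sqrt n)).
$$
By (IP), the left-hand side is at least $cn^{p/2}q_n$ for large $n$.

If $X$ is bounded, enlarge $R$ so that $|X|<R$. The right-hand side can then be replaced by $C+C\sum_k\pr(|x+S(k)|<R,\tau_x>k)$. This sum is finite. Indeed, by the central limit theorem, from every point of $K\cap\{|y|<R\}$ the walk leaves $K$ within a fixed number of steps with probability at least $c$.
\end{proof}

\subsection{Proof of Theorem \ref{t.sharp}: (ii) implies (i)}
Let first $p=2$ and put $w(n)=n\log^{1/2}(n+1)$. By Lemma~\ref{l.lower} and \eqref{lower}, $w$ is admissible and $w(n)q_n\to\infty$. On a set where \eqref{record} holds,
\begin{equation}\label{log}
\e[\tau_x\wedge n]\le Cw(n)q_n\sum_{k=1}^n\frac1{w(k)}\le Cnq_n\log n .
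\end{equation}
Since $\e[1\wedge|X/\sqrt n|^r]\le\eta(\sqrt n)/n=o(1/(n\log n))$, Lemma~\ref{l.record} applies.

Let now $p>2$, so that $\pr(|X|>t)=O(t^{-p})$. By Lemmas~\ref{l.tau} and~\ref{l.lower}, $w(n)=n^{p/2}$ is admissible and
$$
\e\tau_x<\infty,\qquad\psi_n=O(n^{-p/2}),\qquad q_n\ge cn^{-p/2}.
$$
If $n^{p/2}q_n$ is unbounded, then it tends to infinity along any set on which \eqref{record} holds, and Lemma~\ref{l.record} applies.

It remains to consider the case $q_n\asymp n^{-p/2}$. Here \eqref{doubling} and $\psi_n=O(q_n)$ hold along all integers. We must verify \eqref{nojump}, and it is enough to take $t=1$. For $k\le n$,
$$
n^{p/2}\pr(|X(k)|>\eps\sqrt n,\tau_x>n)\le C(\eps)q_{k-1},
$$
and $\sum q_k<\infty$. By dominated convergence it suffices to show that, for fixed $k$ and $\eps$,
\begin{equation}\label{onejump}
n^{p/2}\pr(|X(k)|>\eps\sqrt n,\tau_x>2n)\to0 .
\end{equation}

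Suppose that this quantity is at least $4\theta>0$ for infinitely many $n$. Choose $R'$ such that $\e\tau_x\pr(|X|>R'\sqrt n)\le\frac\theta2n^{-p/2}$. Lemma~\ref{l.max}, with truncation at $R'\sqrt n$, then gives $R$ such that, for large $n$,
$$
\pr(|X^{(n)}(1)|>R,\tau_x>n)\le\theta n^{-p/2}.
$$
By Lemma~\ref{l.donsker} and $q_n\le Cn^{-p/2}$, there is $\delta>0$ such that, for large $n$,
$$
\pr\big(|X^{(n)}(1)|\le R,\ \rho(X^{(n)}(1))<\delta,\ \tau_x>2n\big)\le\theta n^{-p/2}.
$$
Let $A=\{y\in K:|y|\le R,\rho(y)\ge\delta\}$. For infinitely many $n$ there is therefore a bounded interval $I_n\subset(\eps\sqrt n,\infty)$ with
$$
\pr(|X(k)|\in I_n,\ X^{(n)}(1)\in A,\ \tau_x>n)\ge\theta n^{-p/2}.
$$
By \eqref{adm}, $\pr(|X(k)|\in I_n,\tau_x>N)\ge cN^{-p/2}$ for all $N\ge n$, where $c$ does not depend on $n$. Infinitely many of the $I_n$ are pairwise disjoint, so $N^{p/2}q_N\to\infty$. This contradiction proves \eqref{onejump}, and Proposition~\ref{p.main} gives (IP).\qed

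\subsection{Proof of Theorem \ref{t.sharp}: (i) implies (ii)}
Let $\Theta$ be uniform on $\mathbb S^{d-1}$. We consider steps $\zeta\Theta$, where $\zeta>0$ is independent of $\Theta$. For such walks $K_+=K$, since they can follow a ray. We fix any $x\in K$.

We first show that, for bounded $\zeta$,
\begin{equation}\label{bounded}
n^{p/2}q_n\text{ converges to a positive finite limit.}
\end{equation}
We may assume that the walk is normalised. The function $u$ is subharmonic on $\rd$, so $E_n=\e[u(x+S(n));\tau_x>n]$ is non-decreasing. By Theorem~\ref{t.meander}, and the uniform integrability provided by Lemma~\ref{l.max}, $E_n\sim n^{p/2}q_n\e u(M_K(1))$. By Lemma~\ref{l.upper} this sequence is bounded, and \eqref{bounded} follows.

Suppose that (ii) fails. We construct atoms $t_j$ and weights $\pi_j$, starting from $t_0=\sqrt d$ and $\pi_0=1$. Given those with index less than $j$, let $q^{(j)}_n$ be the survival probability when $\pr(\zeta=t_i)$ is proportional to $\pi_i$, $i<j$. Put
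$$
\pi(t)=q^{(j)}_{n}\Big/\sum_{0\le k\le n^{1/4}}q^{(j)}_k,\qquad n=[t^2].
$$
By \eqref{bounded}, $t^2\pi(t)\sim2/\log t$ if $p=2$, and $t^2\pi(t)\sim C_jt^{2-p}$ if $p>2$. As (ii) fails, there is a constant $C_0$, \emph{independent of $j$}, such that $t^2\pi(t)\le C_0g(t)$ for arbitrarily large $t$. Choose $t_j\ge t_{j-1}^4$ and $\pi_j=\pi(t_j)$ so that
$$
t_j^2\pi_j\le\min\big(C_0g(t_j),\,t_{j-1}^2\pi_{j-1}/2\big).
$$

Now let $\pr(\zeta=t_j)$ be proportional to $\pi_j$ for all $j\ge0$. For $t_{j-1}\le t<t_j$,
$$
\e[\zeta^2;\zeta>t]\le2t_j^2\pi_j\le2C_0g(t).
$$
Since $\zeta\ge\sqrt d$, the walk becomes normalised after multiplication by a factor not exceeding $1$, which preserves this bound.

Let $n=[t_j^2]$, and let $J$ be the event that one of the first $n$ steps has length at least $t_j$. Clearly $\pr(J^c,\tau_x>n)\le q_n^{(j)}$. For $k\le n^{1/4}$, the first $k$ steps are all shorter than $t_j$ with probability $1-o(1)$, and in that case $|S(k)|\le t_j^{3/4}$. With probability at least $c\pi_j$, the next step then takes the walk to a point of $K$ at distance at least $ct_j$ from $\partial K$. By \eqref{deep}, for large $j$,
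$$
\pr(J,\tau_x>n)\ge c\pi_j\sum_{k\le n^{1/4}}q_k^{(j)}=cq_n^{(j)},
$$
with $c$ independent of $j$. So, along this sequence, the conditioned process has a jump of order one with probability bounded away from zero. Hence (IP) fails.\qed

\subsection{Proof of Theorem \ref{t.crit}}
(a) Assume \eqref{crit}, so that $\eps_m=\e[\tau_x\wedge m]\pr(|X|>c_m)/q_m\to0$. Take $w(n)=n^\beta$ with $p/2<\beta<p'/2$, and let $n$ run over a set on which \eqref{record} holds. For $m\le n$ we have $\e[\tau_x\wedge n]\le(n/m)\e[\tau_x\wedge m]$, and so
$$
\e[\tau_x\wedge n]\pr(|X|>c_m)\le C\eps_m(n/m)^{1+\beta}q_n .
$$
Split the range of $|X|$ at the points $c_{n_j}$, where $n_j=\lceil2^{-j}n\rceil$, and use $c_m/c_n\le C(m/n)^{1/3}$. This gives
$$
\psi_n\le Cq_n\sum_{j\ge0}\eps_{n_j}2^{j(1+\beta-r/3)}+Cn^{1-r/3}.
$$
Since $r/3>1+\beta$ and $n^\beta q_n\to\infty$, the right-hand side is $o(q_n)$. Lemma~\ref{l.record} yields (IP).

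Conversely, assume (IP) and (D). By tightness there is $R$ such that
$$
\pr\Big(\max_{0\le i\le k}|x+S(i)|\le Rc_k,\tau_x>k\Big)\ge q_k/2,\qquad k\ge0,
$$
where $c_0:=c_1$. Choose $\delta\in(0,1)$ with $Rc_k\le\gamma c_n/3$ for $k\le\delta n$ and large $n$. On the above event no step exceeds $c_n$. A further step in $D_{c_n,\gamma}$ leads to a point of $K$ at distance at least $2\gamma c_n/3$ from $\partial K$. By \eqref{deep} and (D),
$$
\pr\Big(\max_{i\le n}|X(i)|>c_n,\tau_x>n\Big)\ge c\pr(|X|>c_n)\sum_{k\le\delta n}q_k\ge c\delta\,\pr(|X|>c_n)\e[\tau_x\wedge n].
$$
The left-hand side is $o(q_n)$, because $M_K$ is continuous. This is \eqref{crit}.

(b) Recall that $\mu$ is slowly varying if and only if
\begin{equation}\label{slow}
t^p\pr(|X|>t)=o(\mu(t)),
\end{equation}
see \cite[Section~VIII.9]{Fel}.

If (IP) holds, then (a) and \eqref{rv} give $\pr(|X|>c_n)=o(q_n)$ with $q_n$ regularly varying. Hence $X$ has all moments of order less than $p$, and we may normalise the walk. Lemmas~\ref{l.tau} and~\ref{l.upper} give $q_n\le C\mu(\sqrt n)n^{-p/2}$, and \eqref{slow} follows.

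If $\mu$ is slowly varying, then again these moments are finite, we may normalise, and $\e\tau_x<\infty$. We consider the first step and use Lemma~\ref{l.lower}, \eqref{deep} and (D). For a large fixed $R$,
$$
n^{p/2}q_n\ge c\e[(|X|\wedge\sqrt n)^p;X\in D_{R,\gamma}]\ge c\int_R^{\sqrt n}pt^{p-1}\pr(|X|>t)dt\ge c(\mu(\sqrt n)-R^p).
$$
Together with \eqref{lower}, this gives $q_n\ge c\mu(\sqrt n)n^{-p/2}$. Now \eqref{slow} implies \eqref{crit}, and hence (IP).\qed

\section{Convergence of $h$-transforms: proof of Theorem \ref{t.h}}
Since $K$ is starlike, $K+K_0\subset K$ for the open convex cone $K_0$ generated by a small ball around $x_0$. Therefore $q_N(\cdot)$ is non-decreasing in the directions of $K_0$. By Theorems~\ref{t.meander} and~\ref{t.sharp}, (IP) holds for all $x\in K_+$. Fix such an $x$ and put
$$
h_{m,N}(y)=\frac{q_m(x)\,q_N(c_my)}{q_N(x)},\qquad y\in K .
$$
The main step is to prove that
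\begin{equation}\label{ratio}
h_{m,N}\to\varkappa u\quad\text{locally uniformly in $K$, as }m\to\infty\text{ and }N/m\to\infty .
\end{equation}

\subsection{An integrable majorant}
There is a ball in $K$ which is contained in $z+K_0$ for all $|z|\le1$. By (IP) and monotonicity, for large $n$,
$$
q_N(x)\ge q_{N+n}(x)\ge cq_n(x)q_N(z),\qquad z\in K,\ |z|\le c_n .
$$
So $h_{m,N}(y)\le Cq_m/q_n$ whenever $n\ge m$ and $c_n\ge c_m|y|$.

Fix $\alpha\in(p,p')$, with $\alpha<2$ if $p<2$. We bound $q_m/q_n$ by regular variation if $p<2$, and by \eqref{record} if $p\ge2$. Recall that \eqref{record} holds along all integers, with $w(n)=n\log^{1/2}(n+1)$ for $p=2$ and $w(n)=n^{p/2}$ for $p>2$. We obtain $h_{m,N}(y)\le C\Phi_m(|y|)$, where
$$
\Phi_m(s)=\begin{cases}1+s^\alpha,&p<2,\\1+s^2\big(1+\log(1+s)/\log m\big)^{1/2},&p=2,\\1+s^p,&p>2.\end{cases}
$$
In all cases $\Phi_m(s)\le C(1+s)^\alpha$ and $\Phi_m(s+t)\le C\max(\Phi_m(s),\Phi_m(t))$.

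Put $\phi_m=\e[\Phi_m(|X|/c_m);|X|>c_m]$. Then
\begin{equation}\label{phi}
\e[\tau_x\wedge m]\,\phi_m=o(q_m).
\end{equation}
For $p<2$ this follows from $\e[\tau_x\wedge m]\le Cmq_m$ and \eqref{doa}. For $p>2$ it follows from $\e\tau_x<\infty$, $\phi_m=o(m^{-p/2})$ and $q_m\ge cm^{-p/2}$. For $p=2$, splitting at the points $|X|=m^{2^{j-1}}$ gives
$$
m\phi_m\le C\sum_{j\ge0}2^{j/2}\,\e[|X|^2;|X|>m^{2^{j-1}}]=o(1/\log m),
$$
and we use \eqref{log}. In particular, \eqref{phi} implies $m\phi_m\to0$.

Write $S(m)=\bar S(m)+\hat S(m)$, where $\hat S(m)$ is the sum of the steps longer than $c_m$. Under $\pr(\,\cdot\,|\tau_x>m)$, the vectors $(x+\bar S(m))/c_m$ are bounded in $L^a$, by Lemma~\ref{l.max}. Decompose according to the first long step and use $\Phi_m(s+t)\le C\Phi_m(s)\Phi_m(t)$:
$$
\e[\Phi_m(|\hat S(m)|/c_m);\hat S(m)\ne0,\tau_x>m]\le\sum_{k=1}^mq_{k-1}\,C\phi_m(1+C\phi_m)^m=o(q_m).
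$$
Thus $\Phi_m(|X^{(m)}(1)|)$ is uniformly integrable under $\pr(\,\cdot\,|\tau_x>m)$ as $m\to\infty$. Replacing $m$ by $[tm]$, we see that the same holds for $\Phi_m(|X^{(m)}(t)|)$ under $\pr(\,\cdot\,|\tau_x>tm)$, for each $t>0$.

\subsection{Proof of \eqref{ratio}}
The functions $h_{m,N}$ are locally bounded and monotone along $K_0$. By Helly's selection theorem, every sequence of pairs $(m,N)$ has a subsequence with a monotone limit $h\le C(1+|y|)^\alpha$, in the following sense: for almost every $y$, $h_{m,N}(y_m)\to h(y)$ whenever $y_m\to y$.

The Markov property and regular variation give
$$
q_m^{-1}\e[h_{m,N}(X^{(m)}(t));\tau_x>tm]=q_{N+[tm]}/q_N\to1 .
$$
By (IP) and uniform integrability, $\int he_t=1$ for every $t>0$.

Next, apply the Markov property, Lemma~\ref{l.donsker} and Fatou's lemma to the inequality $q_N(c_my)\ge q_{N+[tm]}(c_my)$. For almost every $y$ and all $t\ge1$ we get, by Lemma~\ref{l.kernel},
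$$
h(y)\ge\int b_t(y,z)h(z)dz=\varkappa u(y)+O(t^{(\alpha-p')/2}).
$$
So $h\ge\varkappa u$ almost everywhere. Since $\int he_1=1=\int\varkappa ue_1$, equality holds almost everywhere. As $u$ is continuous and the $h_{m,N}$ are monotone, the convergence is locally uniform.

\subsection{End of the proof}
Let $R_n=q_n(x)/q_n(x_*)$. Applying \eqref{ratio} to $x$ and to $x_*$, we see that $R_m/R_N\to1$ as $m\to\infty$ and $N/m\to\infty$. Hence $\log R_n$ is a Cauchy sequence, and $V(x)\in(0,\infty)$ exists.

Fatou's lemma gives $V(y)\ge\e V(y+X)$ for $y\in K_+$. For $y\in K\setminus K_+$ both sides vanish, because $\pr(y+X\in K_+)=0$. Letting $N\to\infty$ first in \eqref{ratio}, and using the last claim of Lemma~\ref{l.soft}, we find that
$$
q_m(x)V(c_my)/V(x)\to\varkappa u(y)\quad\text{locally uniformly in }K .
$$
Thus, by (IP), for every continuous functional $f$ on $D[0,1]$ with $0\le f\le1$,
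\begin{equation}\label{fatou}
\liminf_{m\to\infty}\frac{\e[f(X^{(m)})V(x+S(m));\tau_x>m]}{V(x)}\ge\varkappa\e[f(M_K)u(M_K(1))].
\end{equation}

For $f=1$ the right-hand side equals $1$, while the ratio on the left is non-increasing in $m$ and at most $1$. So this ratio is identically $1$, and $V$ is harmonic. Applying \eqref{fatou} to $f$ and to $1-f$ gives the convergence on $[0,1]$. Other intervals follow by scaling.\qed

\section{Convergence of bridges: proof of Theorem \ref{t.bridge}}
Let $\varphi_t$ be the density of $B(t)$. The lattice local limit theorem \cite{Sto} states that
\begin{equation}\label{llt}
\sup_{z\in nz_0+\Lambda}\big|c_n^d\pr(S(n)=z)-|\Lambda|\varphi_1(z/c_n)\big|\to0 .
\end{equation}
It implies the invariance principle for unconstrained bridges whose rescaled endpoints converge, as in \cite{Lig}. Indeed, on the first two thirds of its time interval, such a bridge has a bounded density with respect to the free walk. This density converges locally uniformly to its Brownian analogue, and the same is true after time reversal.

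Put $k=[n/3]$. Let $Y_n$ be the first $k$ steps of $x+S$, conditioned to stay in $K$ and scaled by $c_n$. Let $\tilde Y_n$ be an independent path defined in the same way for $y-S$. For a bounded continuous functional $f$, reversing the last $k$ steps gives
$$
\e[f(X^{(n)});x+S(n)=y,\tau_x>n]=q_k\,\tilde q_k\,\e\Psi_n(Y_n,\tilde Y_n),
$$
where $\tilde q_k=\pr(\tilde\tau_y>k)$. Here $\Psi_n$ is the expectation of $f$ of the concatenated path over the $n-2k$ middle steps, on the event that they join the two endpoints without leaving $K$. Since $y-x\in nz_0+\Lambda$, the required displacement lies in $(n-2k)z_0+\Lambda$.

By \eqref{llt}, $c_n^d\Psi_n$ is bounded. Suppose that its two arguments converge uniformly to continuous paths with endpoints $z,z'\in K$. The Brownian bridge from $z$ to $z'$ almost surely either stays in $K$ or leaves $\overline K$. This follows from (G), absolute continuity and time reversal. Therefore $c_n^d\Psi_n$ converges to $|\Lambda|\varphi_{1/3}(z'-z)$ times the expectation of $f$ of the concatenation with this bridge, on the event that the bridge stays in $K$.

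By (IP), $Y_n$ and $\tilde Y_n$ converge to independent copies of $3^{-1/2}M_K(3\,\cdot)$. Also $q_k\sim3^{p/2}q_n$ and $\tilde q_k\sim3^{p/2}\tilde q_n$. Skorokhod's representation and bounded convergence now give
$$
\frac{c_n^d}{q_n\tilde q_n}\,\e[f(X^{(n)});x+S(n)=y,\tau_x>n]\to|\Lambda|\int f\,d\mathbf B .
$$
The measure $\mathbf B$ is carried by continuous paths from $0$ to $0$, and its finite-dimensional densities are the products of \eqref{fdd} and $e_{1-t_k}(z_k)$. Its total mass is $\int e_{1/2}^2$. Taking $f=1$ gives the asymptotics, and dividing gives the weak convergence.\qed

\end{document}
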